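\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dl}{\mathrm{d}\ell}

\begin{document}

\title[Lengthening deformations with arbitrary cone angles]{Lengthening deformations of hyperbolic surfaces\\ with arbitrary cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an oriented hyperbolic surface of any genus with funnels, cusps or cone points of arbitrary angles. We determine which simple closed curves give facets of its cone of lengthening deformations. Except on the pair of pants and the one-holed torus, the list is the same as for a surface with funnels if and only if no cone angle exceeds $\pi$. For compact cone surfaces we also show that every deformation that uniformly lengthens all closed curves is a strip deformation, in a unique normalized way.
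\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
A hyperbolic surface with funnels can be deformed so that all its closed geodesics grow: following Thurston \cite{Th}, cut it along arcs and insert strips. The infinitesimal deformations that lengthen all geodesics uniformly form an open convex cone, which governs proper affine actions on $\R^{2,1}$ \cite{GLM}. Danciger, Gu\'eritaud and Kassel \cite{DGK} showed that strip deformations parametrize this cone by the arc complex. Panda \cite{Panda} and Gu\'eritaud--Panda \cite{GP} obtained versions for surfaces with decorated spikes.

Less is known in the presence of cone points. For a torus with one funnel, cusp or cone point, Gu\'eritaud \cite[Theorem 1.1]{G1} proved that every nonperipheral simple closed curve gives a facet of the lengthening cone (see \cite{CDG} for the nonsingular case), and he studied the strip map of these tori in \cite{G2}. On general surfaces with small cone angles, simple geodesics behave much as in the smooth case \cite{DP,TWZ}, and Thurston's metric is still defined \cite{Pan}. In \cite[\S1.3]{G1} it is predicted that the lengthening cone of a general surface keeps its combinatorics for angles below $\pi$. The question of larger angles, where simple geodesics can run through cone points, is left open.

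\subsection{Main results}
We shall
\begin{enumerate}[(A)]
\item decide which curves give facets, for all oriented surfaces and all cone angles;
\item deduce that the list of these curves changes exactly beyond the angle $\pi$;
\item parametrize deformations of compact cone surfaces by strips, for all angles.
\end{enumerate}

Let $S$ be a closed connected oriented surface minus $n\geq1$ punctures, with $\chi(S)<0$. Give $S$ a hyperbolic metric in which each puncture is a funnel, a cusp, or a cone point $p$ of any angle $\theta_p>0$ (the value $2\pi$ is allowed). Let $X$ be the completion, and $V$ the space of infinitesimal deformations (\S\ref{s:def}). Cone angles may vary and cusps may open.

A \emph{saddle connection} is a geodesic segment with interior in $S$ and endpoints at cone points. An \emph{essential curve} is a simple closed curve of $S$ that cannot be homotoped to a point, a cusp or a cone point. Such a curve $\gamma$ has a unique geodesic representative, which is either \emph{smooth} (contained in $S$) or a chain of saddle connections. Write $\ell_\gamma$ for its length and $|\gamma|\subset X$ for its image. The lengthening cone is
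$$C=\Big\{v\in V:\ \inf_{\gamma\text{ essential}}\dl_\gamma(v)/\ell_\gamma>0\Big\}.$$
We say that $\gamma$ \emph{has a facet} if $\overline C\cap\ker\dl_\gamma$ has codimension one in $V$.

\begin{theorem}\label{t:main}
The cone $C$ is nonempty, open and convex. An essential curve $\gamma$ has a facet if and only if both of the following hold:
\begin{enumerate}[\rm(i)]
\item $|\gamma|$ is a smooth closed geodesic or a single saddle connection;
\item each component of $X$ cut open along $|\gamma|$ has a funnel, a cusp, an interior cone point, or a boundary corner of angle $>\pi$.
\end{enumerate}
Two such curves $\gamma,\delta$ have the same facet only if $|\gamma|=|\delta|$.
\end{theorem}

Call an essential curve \emph{admissible} if it is nonseparating, or if it separates $S$ with punctures on both sides.

\begin{corollary}\label{c:pi}
If all cone angles are at most $\pi$, or if $S$ is a one-holed torus, then the curves with a facet are exactly the admissible ones. If some cone angle exceeds $\pi$ and $S$ is neither a one-holed torus nor a pair of pants, then infinitely many admissible curves have no facet.
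\end{corollary}

The torus case is the facet statement of \cite[Theorem 1.1]{G1}. The case where all punctures are funnels can be derived from \cite{DGK}.

For (C), suppose that $X$ is compact. Consider the \emph{expansive} cone $E$ and the cone $N$ of deformations that decrease all angles:
$$E=\Big\{v:\ \inf_{f\text{ saddle connection}}\dl_f(v)/\ell_f>0\Big\},\qquad N=\{v:\ \dd\theta_p(v)<0\text{ for all }p\}.$$
A \emph{strip deformation} inserts an infinitesimal strip along each edge of a geodesic triangulation, and at each vertex an infinitesimal convex polygon containing the new cone point. It is \emph{balanced} if each strip has the same width at both ends, except that it may be narrower at an end whose line passes through the new cone point. Precise definitions are in \S\ref{s:support}.

\begin{theorem}\label{t:strip}
Let $X$ be compact, with arbitrary cone angles.
\begin{enumerate}[\rm(1)]
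\item Every $v\in E$ is a balanced strip deformation. The polygons and strips are unique and depend continuously on $v$.
\item We have $E\subset C$ and $E\cap N=C\cap N$. If $n=1$, then $E=C\subset N$.
\item If all cone angles are less than $\pi$, then strips of equal widths at both ends give a homeomorphism onto $C\cap N$ from the space of positively weighted arc systems that cut $S$ into disks.
\end{enumerate}
\end{theorem}

Facets are constructed in Section \ref{s:strips}. After some computations in Section \ref{s:comp}, Theorem \ref{t:strip} is proved in Section \ref{s:param}. Section \ref{s:nofacet} completes Theorem \ref{t:main}, and Section \ref{s:pi} proves Corollary \ref{c:pi}.

\subsection{Comments}
$\bullet$ Part (3) of Theorem \ref{t:strip} is the cone version of the parametrization in \cite{DGK}, with waists at midpoints. From that paper we take the sine formula and the use of one Killing field per tile. Its covering argument is replaced here by maximizing the total area of the inserted polygons, in the spirit of Minkowski and Alexandrov (see \cite{FI} for the area form). Uniqueness comes from a Bochner-type identity.

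\smallskip\noindent$\bullet$ Lemma \ref{l:cross} is modelled on expansive motions of planar point sets, where one lifts stresses to polyhedral surfaces \cite{CDR} and shows that tight edges do not cross \cite{RSS}. Lemma \ref{l:angles} uses Delaunay triangulations in the form of \cite{NP}.

\smallskip\noindent$\bullet$ Like \cite{G1}, we describe only the faces given by closed curves, and make no claim about those given by irrational laminations. Theorem \ref{t:strip}, unlike Theorem \ref{t:main}, is proved only for compact $X$.

\section{Saddle connections}

\subsection{Definitions}\label{s:def}
Let $Y$ be the completion of the universal cover of $S$, with its action of $\Gamma=\pi_1S$ and its developing map to $\HH\subset\R^{2,1}$. We omit the developing map from the notation. The space $Y$ is $\mathrm{CAT}(-1)$; see \cite{BH} for background. The directions at a cone point $p$ form a circle $\Theta_p$ of length $\theta_p$, and those at a lift of $p$ form a line. Put $\Theta=\bigsqcup_p\Theta_p$, and write $t_\phi$ for the unit vector in direction $\phi$.

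A saddle connection $e$ has two \emph{ends} $e^\pm\in\Theta$, the directions in which it leaves its endpoints. It is \emph{simple} if its interior is embedded. Two distinct saddle connections \emph{cross} if their interiors meet. A chain of saddle connections in $Y$ has at each vertex a \emph{turning interval}, bounded by the two ends there. The chain is a geodesic exactly when all these intervals have length at least $\pi$.

An infinitesimal deformation consists of a cocycle $u$ on $\Gamma$ with values in the Killing fields of $\HH$, and a velocity $\xi(p)\in T_p\HH$ for each lifted cone point, such that
$$\xi(ap)=a\cdot\xi(p)+u(a)(ap)\qquad(a\in\Gamma).$$
It is trivial if $\xi(p)=K(p)$ and $u(a)=K-a\cdot K$ for a Killing field $K$. The quotient by trivial deformations is $V$. When no cone angle is a multiple of $2\pi$, the cocycle determines $\xi$, and $V=H^1(\Gamma,\mathfrak{so}_{2,1})$ is the tangent space used in \cite{G1}.

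For a saddle connection $e$ from $p$ to $q$, the first variation of length is
\begin{equation}\label{e:first}
\dl_e=-\langle\xi(p),t_{e^+}\rangle-\langle\xi(q),t_{e^-}\rangle.
\end{equation}
For a chain these terms add up. For a smooth closed geodesic, $\dl$ is the derivative of the translation length of the holonomy. If $a$ is the positive generator of the stabilizer of $p$, then $\dd\theta_p$ is the rotation rate of $u(a)$ at $p$.

\subsection{Properties}
We use the following standard facts. A \emph{triangulation} always has the cone points as vertices and saddle connections as edges.

\begin{fact}\label{f:basic}
Let $X$ be compact. Only finitely many saddle connections and smooth closed geodesics have length below a given bound. Any family of simple, pairwise noncrossing saddle connections extends to a triangulation $T$. The forms $(\dl_e)_{e\in T}$ are a basis of $V^*$.
\end{fact}

\begin{fact}\label{f:broken}
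Fix $\phi_0>0$. In $Y$, consider a bi-infinite broken geodesic with segments of length $D$ and angles at least $\phi_0$, shifted by $m$ segments by some $a\in\Gamma$. If $D$ is large enough, then $a$ has translation length $m(D-O(1))$, and points at distance at least $r$ from the corners are $O(e^{-r})$-close to the axis of $a$. The constants depend only on $\phi_0$.
\end{fact}

If $X$ is compact, each $v\in V$ is represented by a bounded smooth symmetric tensor $\sigma$ on $S$, in the sense that
\begin{equation}\label{e:strain}
\dl_f(v)=\int_f\sigma(\dot f,\dot f),\qquad\text{and so}\qquad|\dl_f(v)|\leq\mathrm{const}\cdot\|v\|\,\ell_f,
\end{equation}
for all saddle connections and closed geodesics $f$. Indeed, a partition of unity gives a $u$-equivariant vector field equal to $K+(\dd\theta_p/\theta_p)\phi\,\partial_\phi$ near each lifted cone point $p$, where $K$ is Killing and $K(p)=\xi(p)$. Take for $\sigma$ its symmetrized derivative.

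Call a simple saddle connection $e$ \emph{taut} if, at each endpoint $p$, the set $\Theta_p\smallsetminus\{e^+,e^-\}$ has a component of length at least $\pi$. Then $e=|\gamma|$ for an essential curve $\gamma$. If $e$ is a loop, push it to the side of that component. Otherwise take the boundary of a neighborhood of $e$.

\begin{lemma}\label{l:taut}
Let $\gamma$ be essential and not smooth. The saddle connections in $|\gamma|$ are simple and pairwise noncrossing. At each cone point $p\in|\gamma|$, the turning intervals have length at most $\theta_p$, and the ends leave a gap of length at least $\pi$ in $\Theta_p$. In particular all these saddle connections are taut.
\end{lemma}

\begin{proof}
Two lifts of the geodesic cannot meet transversally at a regular point, nor have linked turning intervals $[a,b]$, $[a',b']$ with $a<a'<b<b'$. In either case they would meet only once, cross there and diverge, which is impossible for lifts of a simple curve. An interval longer than $\theta_p$ would be linked with its translate. A shortest turning interval at a lift of $p$ contains no end in its interior, since the turning interval bounded by that end would be shorter or linked with it.
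\end{proof}

\subsection{Closing up the ends}\label{s:close}
If $X$ is not compact, cut off each funnel along its closed geodesic, viewed as a based loop. Cut off each cusp along a geodesic loop so deep that no $|\gamma|$ reaches it. To each loop glue the base of an isosceles triangle whose two equal sides are identified. This gives a compact cone surface $\widehat X$ in which the geodesics of all essential curves of $X$ survive. For compact $X$ put $\widehat X=X$.

Restriction is a linear map $V(\widehat X)\to V(X)$ compatible with the forms $\dl_\gamma$. It is onto: assign any velocities to the base points, read off the $\dl_e$ on a triangulation of the truncated surface, and extend them arbitrarily to the new edges. Thus \eqref{e:strain} shows that $C$ is open, and it is clearly convex. Fact \ref{f:basic} and Lemma \ref{l:taut} also show that only finitely many essential curves have length below a given bound.

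From now until Section \ref{s:nofacet}, $X$ is compact unless stated otherwise.

\section{Strip deformations}\label{s:strips}

\subsection{Support functions}\label{s:support}
A \emph{sinusoid} is a solution of $h''+h=0$ on an interval of directions, that is, a function $\phi\mapsto\langle k,t_\phi\rangle$.

\begin{definition}
A \emph{support function} is a continuous function $h:\Theta\to[0,\infty)$ such that $w=w_h:=h''+h$ is a nonnegative measure. We write $w(\phi)$ for its mass at $\phi$. A triangulation $T$ \emph{carries} $h$ if $w$ is concentrated on the ends of the edges of $T$. The \emph{strip deformation} $v_h\in V$ is then defined by
$$\dl_e(v_h)=h(e^+)+h(e^-)\qquad(e\in T).$$
We call $h$ \emph{balanced} if, for each $e\in T$ and either labelling of its ends,
$$w(e^+)<w(e^-)\ \Longrightarrow\ h(e^+)=0.$$
\end{definition}

The function $h|_{\Theta_p}$ describes the polygon inserted at $p$, and the atoms of $w$ are its side lengths. The \emph{width} along $e\in T$ is the solution of $W''=W$ with boundary values $w(e^\pm)$. It is nonnegative and convex, and positive inside $e$ unless it vanishes identically. We shall often use the identity $\int_{\Theta_p}\dd w=\int_{\Theta_p}h$ and two elementary remarks.
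\begin{enumerate}
\item[(S1)] On an interval of length $<\pi$, a support function lies below the sinusoid with the same boundary values. If $w$ charges the interior, the inequality is strict there, and so are the corresponding inequalities between derivatives at the endpoints.
\item[(S2)] A nonnegative sinusoid on an interval of length $\geq\pi$ vanishes at both endpoints. If the length exceeds $\pi$, it vanishes identically.
\end{enumerate}

\subsection{The sine formula}
\begin{proposition}\label{p:sine}
Let $T$ carry $h$. For every saddle connection $f$,
\begin{equation}\label{e:sine}
\dl_f(v_h)=h(f^+)+h(f^-)+\sum_xW(x)\sin\angle_x,
\end{equation}
where $x$ runs over the crossings of $f$ with $T$. The same holds for smooth closed geodesics, without the terms in $h$. Moreover
\begin{equation}\label{e:angle}
\dd\theta_p(v_h)=\sum_{\text{ends at }p}W'(p),\qquad\sum_p\dd\theta_p(v_h)=-\sum_{e\in T}\int_eW,
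\end{equation}
where $W'(p)$ is the derivative along the edge, away from $p$.
\end{proposition}

\begin{proof}
Represent $v_h$ by $(u,\xi)$. At each corner $p$ of a lifted triangle $\Delta$, write $h(\phi)=\langle k_{\Delta,p},t_\phi\rangle$. By \eqref{e:first} the velocities $\xi(p)+k_{\Delta,p}$ preserve the three side lengths. They are therefore the values of a Killing field $Z_\Delta$, and $Z_{a\Delta}=a\cdot Z_\Delta+u(a)$.

Let $\Delta,\Delta'$ share an edge $e$, with unit normal $\nu$ pointing to $\Delta'$. The field $Z_{\Delta'}-Z_\Delta$ equals $w(e^\pm)\nu$ at the endpoints, hence equals $W\nu$ along $e$. So along $f$ the quantity $\langle Z,\dot f\rangle$ is constant in each triangle, and jumps by $W(x)\sin\angle_x$ at each crossing. Its total variation is $\dl_f-h(f^+)-h(f^-)$ by \eqref{e:first}. Over a period $a$ of a smooth closed geodesic it is $\langle u(a),\dot f\rangle=\dl_f$.

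When one crosses $e$ turning positively around $p$, the rotation rate of $Z$ at $p$ jumps by $W'(p)$. A full turn gives the first formula in \eqref{e:angle}. The second follows from $W''=W$.
\end{proof}

In particular $v_h$ shortens no geodesic. It also does not depend on the triangulation carrying $h$, because the edges of nonzero width are determined by $w$.

\begin{lemma}\label{l:uniform}
Let $T$ carry $h$, and let $G$ be the union of the edges of nonzero width. Suppose that $G$ cuts $S$ into disks, and that $h(e^+)+h(e^-)>0$ for every saddle connection $e$ not crossing $G$. Then $\dl_f(v_h)/\ell_f$ has a positive lower bound over all saddle connections and closed geodesics $f$.
\end{lemma}

\begin{proof}
Each $\dl_f(v_h)$ is positive by \eqref{e:sine}. By Fact \ref{f:basic}, it suffices to find $L,c>0$ such that $\sum W\sin\angle\geq c$ along every geodesic segment of length $L$ in $S$.

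Otherwise there are segments $f_j$ whose lengths tend to infinity and whose sums tend to $0$. A subsequence converges to an infinite path that is geodesic between isolated visits to cone points, and does not cross $G$. Geodesics in the complementary disks have bounded length. So the path contains a saddle connection $e$ not crossing $G$, with say $h(\phi)>0$ at $\phi=e^+$. Near this endpoint, $f_j$ sweeps an interval of directions converging, up to reflection, to $[\phi,\phi+\pi]$. The lower limit of the sums is therefore at least
$$\int_\phi^{\phi+\pi}\sin(t-\phi)\,\dd w(t)=h(\phi)+h(\phi+\pi)>0,$$
a contradiction.
\end{proof}

\begin{lemma}\label{l:v0}
There exists $v_0\in E\cap C\cap N$.
\end{lemma}

\begin{proof}
Fix $T$. For a nonnegative vector $c=(c_p)$, let $h$ equal $c_p$ at all ends of $T$ at $p$, and be sinusoidal in between. At an end separating corners of angles $\alpha,\beta$ we have $w=c_p(\tan\frac\alpha2+\tan\frac\beta2)$. Write $(-\dd\theta_p(v_h))_p=Mc$. By \eqref{e:angle}, the matrix $M$ has nonpositive off-diagonal entries and positive column sums. Hence it is invertible and $M^{-1}$ has nonnegative entries. Take $c=M^{-1}(1,\dots,1)$, which is positive, and apply Lemma \ref{l:uniform}.
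\end{proof}

By \S\ref{s:close}, $C$ is thus nonempty for every $X$, compact or not. It follows that
$$\overline C=\{v:\ \dl_\gamma(v)\geq0\text{ for all essential }\gamma\}.$$

\subsection{Construction of the facets}\label{s:facets}
Let $e$ be a simple saddle connection. Call the components of $\Theta\smallsetminus\{e^+,e^-\}$ \emph{sectors}. A sector is \emph{wide} if it is a whole circle $\Theta_p$ or an interval of length $>\pi$, and \emph{narrow} otherwise. Assume that each component of $X$ cut along $e$ has a wide sector.

\begin{lemma}\label{l:good}
There is a triangulation $T\ni e$ in which every other edge has an end in a wide sector.
\end{lemma}

\begin{proof}
Call an edge other than $e$ \emph{bad} if both its ends lie in narrow sectors. Suppose that $T\ni e$ has a bad edge. Its component is connected and has a wide sector, so some bad edge $f$ bounds a triangle $\Delta$ whose third corner lies in a wide sector. The triangle on the other side of $f$ is different from $\Delta$, since the inner edge of a self-folded triangle would end at an interior cone point.

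The quadrilateral around $f$ has angles at most $\pi$ at both ends of $f$. Suppose one angle equals $\pi$. Then it fills its sector, which contains only one end of $T$, and a copy of $e$ joins this narrow sector to the wide corner of $\Delta$. Each copy of a loop joins a sector to itself, as $S$ is oriented. So $e$ is not a loop, and there is only one narrow sector. That sector contains both ends of $f$, a contradiction.

Hence $f$ can be flipped, and this lowers the number of bad edges.
\end{proof}

Take such a $T$ and fix $c>0$. Put $h(e^\pm)=0$. At the other ends of $T$, let $h$ be
\begin{itemize}
\item $1$ in a sector that is a whole circle;
\item $\sin(\pi\phi/L)$ in a sector $(0,L)$ with $L>\pi$;
\item $c\sin\phi$ in a sector $(0,\pi)$, and $0$ in a shorter sector.
\end{itemize}
Interpolate by sinusoids. The first two model functions satisfy $k''+k>0$, so (S1) gives $w>0$ at every end in a wide sector. Inside narrow sectors $w=0$. Finally $w(e^\pm)\geq0$, since $h$ is minimal there. Thus $h$ is a support function, and it remains one when its values at the ends in wide sectors are perturbed. By Lemma \ref{l:good} and Fact \ref{f:basic},
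\begin{equation}\label{e:nbhd}
\text{strip deformations fill a neighborhood of $v_h$ in $\ker\dl_e$.}
\end{equation}
If $e$ is taut, then every edge of $T$ has nonzero width. In that case $v_h$ strictly lengthens every saddle connection other than $e$, and every smooth closed geodesic.

\begin{proof}[Proof of Theorem \ref{t:main}: conditions {\rm(i)} and {\rm(ii)} suffice]
Let $X$ be arbitrary and pass to $\widehat X$, where (ii) still holds. If $|\gamma|$ is a saddle connection of $\widehat X$, apply \eqref{e:nbhd} and project to $V(X)$. We get an open subset of $\ker\dl_\gamma$ contained in $\overline C$.

Otherwise mark a point $o\in|\gamma|$ as a cone point of angle $2\pi$. Then $|\gamma|$ becomes a loop $e$ with two sectors of length $\pi$. In \eqref{e:angle}, the loop $e$ contributes $-4c\tanh(\ell_e/2)$ to $\dd\theta_o(v_h)$. There are other edges at $o$. Each has zero width at $o$ and positive width at its other end, so it contributes a positive amount independent of $c$. Choose $c$ so that $\dd\theta_o(v_h)=0$. When $\dd\theta_o=0$, the cocycle vanishes on loops around $o$. Forgetting $o$ therefore defines a linear surjection $\ker\dd\theta_o\to V(\widehat X)$, compatible with derivatives of lengths. Intersect \eqref{e:nbhd} with $\ker\dd\theta_o$ and project as before.

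In both cases the image of $v_h$ strictly lengthens every essential $\delta$ with $|\delta|\neq|\gamma|$. This gives the last assertion of the theorem.
\end{proof}

\section{Computations}\label{s:comp}

\subsection{Flips}
Suppose a continuous function is given on the two sides of a segment of $\HH$ by linear forms $\lambda,\lambda'$ on $\R^{2,1}$. Then $\lambda'-\lambda=\kappa\langle\cdot,\nu\rangle$, where $\nu$ is the unit normal pointing to the side of $\lambda'$. Call $\kappa$ the \emph{crease}.

Let $F$ be a convex, positively homogeneous function on the future cone. Given a triangulation $T$ of a polygon, let $F_T$ be linear on each triangle and equal to $F$ at the vertices. Note that $F_T\geq F$.

\begin{lemma}\label{l:flip}
An interior edge where $F_T$ has negative crease can be flipped. The flip lowers $F_T$, strictly inside the quadrilateral.
\end{lemma}

\begin{proof}
Let $pqr$ and $pqs$ be the two triangles, and write $ar+bs=cp+dq$ with $a,b>0$. The crease is negative exactly when $aF(r)+bF(s)<cF(p)+dF(q)$. If $d\leq0$, then subadditivity of $F$ applied to $cp=ar+bs+|d|q$ gives the opposite inequality. So $d>0$, and likewise $c>0$. Hence the diagonals cross, and the flip lowers $F_T$ at their crossing point. The change is linear on each of the four small triangles and vanishes on the boundary.
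\end{proof}

\subsection{Tight saddle connections}
For $v\in V$, let $\mathcal H(v)$ be the convex set of support functions $h$ such that the \emph{slack}
$$s(f)=\dl_f(v)-h(f^+)-h(f^-)$$
is nonnegative for every saddle connection $f$. Call $f$ \emph{tight} if $s(f)=0$.

\begin{lemma}\label{l:cross}
Let $h\in\mathcal H(v)$. If a tight saddle connection $e$ crosses a tight saddle connection $e'$, or crosses itself, then $w(e^+)=w(e^-)=0$.
\end{lemma}

\begin{proof}
Let $x$ be the crossing point, and let $e,e'$ denote the two branches. Develop every geodesic ray from $x$ into $\HH$, stopping at its first cone point. The stopping points form a closed discrete set $\mathcal P$. It contains the endpoints $p_1,\dots,p_4$ of $e$ and $e'$, listed cyclically. In each triangle $xp_ip_{i+1}$, take the convex hull of the points of $\mathcal P$, and the part of its boundary facing $x$. These four chains bound a polygon $Q$, star-shaped about $x$, with no point of $\mathcal P$ in its interior. Its vertices are taken to be all points of $\mathcal P\cap\partial Q$. Its sides and diagonals project to saddle connections.

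Let $F=|\langle\cdot,\nu\rangle|+|\langle\cdot,\nu'\rangle|$, where $\nu,\nu'$ are unit normals to $e,e'$. By Lemma \ref{l:flip}, one of the finitely many triangulations $T$ of $Q$ has creases $\kappa_f\geq0$ for $F_T$ along all interior edges $f$. The function $U=F_T-F$ is nonnegative. It vanishes on $\partial Q$, because $F$ is linear on each quadrant. Extend $U$ by zero; then it has creases $\kappa_f\geq0$ along the sides too. The term $-F$ adds a crease $-2$ along $e$ and along $e'$.

At a vertex $q$, let $\psi_q(\phi)\geq0$ be the derivative of $U$ in direction $\phi$. It is supported in the corner of $Q$, and $\psi_q''+\psi_q$ is the sum of point masses given by the creases. Pair this measure with $H_q(\phi)=h(\phi)+\langle\xi(q),t_\phi\rangle$. We have $H_q''+H_q=w$, and $H(f^+)+H(f^-)=-s(f)$ by \eqref{e:first}. Integrating by parts and summing over $q$ gives
$$\sum_q\int\psi_q\,\dd w=2s(e)+2s(e')-\sum_f\kappa_f\,s(f)\leq0.$$

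It remains to check that $\psi(e^\pm)>0$. If $e$ is an edge of $T$, then $U$ grows at a positive rate from each end of $e$, because $\langle\cdot,\nu'\rangle$ changes sign along $e$. If not, $e$ starts inside a triangle whose other vertices lie on opposite sides of the line of $e$. The interpolation of $|\langle\cdot,\nu\rangle|$ then grows at a positive rate along $e$, and so does $U$.
\end{proof}

\subsection{The sum of the angles}
Cut $X$ along simple noncrossing saddle connections. Call a component $\Omega$ \emph{convex} if it has no interior cone point and all its corners have angle at most $\pi$. Its universal cover $\widetilde\Omega$ is then a convex polygon in $\HH$, possibly with infinitely many sides. Deformations of $\Omega$ are defined as in \S\ref{s:def}, with a velocity at each corner of $\widetilde\Omega$. A \emph{diagonal} is a geodesic between corners through the interior.

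\begin{lemma}\label{l:angles}
Suppose a deformation of a convex $\Omega$ fixes the side lengths and shortens no simple diagonal. Then the sum of the angles of $\Omega$ has nonpositive derivative.
\end{lemma}

\begin{proof}
The function $F(x)=-\sqrt{-\langle x,x\rangle}$ is convex and invariant under isometries, so $F_T$ makes sense for a triangulation $T$ of $\Omega$. Start from some $T_0$ and flip edges of negative crease. Throughout, $F_T\leq\max F_{T_0}<0$. At the midpoint of an edge $e$ we have $F_T=-1/\cosh(\ell_e/2)$, so edge lengths stay bounded. By Fact \ref{f:basic} the process stops, at a triangulation with all creases $\kappa_e\geq0$.

Consider a triangle with vertices $p_i$, angles $\alpha_i$, and opposite sides of lengths $\ell_i$ and inward unit normals $\nu_i$. The differentiated law of cosines reads $\langle p_i,\nu_i\rangle\,\dd\alpha_i=\sum_j\langle\nu_i,\nu_j\rangle\,\dl_j$. Equivalently, $\sum\dd\alpha_i\,p_i=\sum\dl_j\,\nu_j$ (compare \cite{Sch}). Apply the linear form $F_T$ of the triangle, which equals $-1$ at the vertices, and sum over all triangles. The sides of $\Omega$ contribute nothing, so
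$$-\sum\dd\alpha=\sum_{e\text{ interior}}\kappa_e\,\dl_e\geq0.\qedhere$$
\end{proof}

\section{The expansive cone}\label{s:param}

In this section we prove Theorem \ref{t:strip}. A function $h\in\mathcal H(v)$ is bounded at the ends of a fixed triangulation, so (S1) gives
\begin{equation}\label{e:bound}
0\leq h\leq B:=\mathrm{const}\cdot\|v\|.
\end{equation}
Then $w$ has bounded mass and $h$ is uniformly Lipschitz. Thus $\mathcal H(v)$ is compact for uniform convergence. Consider the symmetric bilinear form
$$A(h,k)=\int_\Theta(hk-h'k')=\int_\Theta k\,\dd w_h.$$
The quantity $A(h):=A(h,h)$ is twice the total area of the inserted polygons. It is continuous on $\mathcal H(v)$, since uniform convergence of $h$ gives weak convergence of $w_h$.

\subsection{Existence}
Let $v\in E$. Call a saddle connection $f$ \emph{relevant} if $\dl_f(v)\leq2B+1$. There are finitely many of these, and all others have slack $>1$. The set $\mathcal H(v)$ contains a constant $\varepsilon_0>0$. For $0<\varepsilon\leq\varepsilon_0$, let $h=h_\varepsilon$ maximize $A$ on $\{h\in\mathcal H(v):h\geq\varepsilon\}$.

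The measure $w$ is concentrated on ends of tight saddle connections. Otherwise, replace $h$ by its sinusoidal interpolation on a very short interval around another point of the support. By (S1) this gives $k\in\mathcal H(v)$ with $k\geq h$ and
$$A(k)-A(h)=\int(k-h)\,\dd(w_k+w_h)>0.$$

Let $G$ be the set of tight saddle connections with an atom of $w$ at some end. By Lemma \ref{l:cross} they are simple and pairwise noncrossing. Since $h>0$, every cone point meets $G$, and by (S2) consecutive ends of $G$ are less than $\pi$ apart. So every component $\Omega$ of $X$ cut along $G$ is convex, with angles $<\pi$.

In each corner of $\widetilde\Omega$ write $h(\phi)=\langle k,t_\phi\rangle$, and add $k$ to the velocity of that corner. In the resulting deformation of $\Omega$, each side or diagonal $f$ has length derivative $s(f)\geq0$, and this is zero for the sides. The two neighbors of a corner of $\widetilde\Omega$ do not approach each other, so no angle decreases. By Lemma \ref{l:angles} all angles are stationary. Hence all segments joining two corners on the same boundary component of $\widetilde\Omega$ are tight. If $\Omega$ were not a disk, these would have unbounded length, which is impossible. So $\Omega$ is a convex polygon with tight diagonals, and $G$ extends to a triangulation $T_\varepsilon$ by tight edges. It carries $h_\varepsilon$, and $v=v_{h_\varepsilon}$.

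All edges of $T_\varepsilon$ are relevant. Along a sequence $\varepsilon\to0$ we may therefore assume that $T_\varepsilon=T$ is constant and that $h_\varepsilon\to h$. Then $T$ carries $h$ and $v=v_h$. Moreover $h$ maximizes $A$ on all of $\mathcal H(v)$: for $k\in\mathcal H(v)$ and $0<t<1$, the function $(1-t)k+t\varepsilon_0$ competes with $h_\varepsilon$ once $\varepsilon\leq t\varepsilon_0$.

\subsection{The maximizer is balanced}
Suppose that $w(e^+)<w(e^-)$ and $h(e^+)>0$ for some $e\in T$. Call $e^+$ and the atoms of $w$ \emph{nodes}. By (S2), the gaps between nodes on the two sides of $e^+$ have lengths $\alpha,\beta<\pi$. Let $\tau_+\geq0$ be sinusoidal on these gaps, equal to $1$ at $e^+$, and equal to $0$ at the other nodes and outside these gaps.

For small $t>0$, the function $h-t\tau_+$ is a support function. Indeed it is nonnegative at the nodes, hence everywhere, and the atoms of $w$ stay positive. If $w(e^+)=0$, there is another node on the same circle and $\alpha+\beta\leq\pi$ by (S2). The mass created at $e^+$ is then $t(\cot\alpha+\cot\beta)\geq0$.

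Let $\tau_-$ be a similar tent function with value $1$ at $e^-$, supported in a short interval that contains no other end of a relevant saddle connection. As $w(e^-)>0$, the function $k=h-t\tau_++t\tau_-$ is a support function for small $t$. The slack of $e$ is unchanged and no relevant slack decreases, so $k\in\mathcal H(v)$. But
$$A(k)=A(h)+2t\big(w(e^-)-w(e^+)\big)+O(t^2)>A(h).$$
This contradiction shows that $h$ is balanced.

\subsection{Uniqueness}
Let $h_1,h_2$ be balanced and carried by $T_1,T_2$, with $v_{h_1}=v_{h_2}$. Put
$$I=\sum_xW_1(x)W_2(x)\sin\angle_x,$$
where $x$ runs over the crossings of $T_1$ with $T_2$.

For $e\in T_1$ let $m_e=\max w_1(e^\pm)$. By convexity $W_1\leq m_e$ on $e$. At an end where $w_1<m_e$ we have $h_1=0$, and so $h_1-h_2\leq0$. Formula \eqref{e:sine} for $h_2$, applied to the edges of $T_1$, now gives
$$\int(h_1-h_2)\,\dd w_1\ \geq\ \sum_{e\in T_1}m_e\sum_\pm(h_1-h_2)(e^\pm)=\sum_{e\in T_1}m_e\sum_{x\in e}W_2(x)\sin\angle_x\ \geq\ I.$$
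Adding the symmetric inequality, we get
\begin{equation}\label{e:lower}
A(h_1-h_2)\geq2I.
\end{equation}

Build the piecewise Killing fields $Z_1,Z_2$ of Proposition \ref{p:sine} from the same pair $(u,\xi)$. Their difference $D$ descends to $X$. It is Killing on each convex polygon $R$ cut out by $T_1\cup T_2$. On $R$ write $\nabla D=\omega J$, where $J$ is the rotation by $\pi/2$. In curvature $-1$ one has $\dd\omega=\langle D,J\,\cdot\rangle$. Hence the form $\omega\langle D,\cdot\rangle$ has differential $|D|^2+2\omega^2$ times the area form.

Along a side of $R$ with unit tangent $t$, the function $\langle D,t\rangle$ is constant and $\langle D,Jt\rangle$ has derivative $\omega$. So the integral of our form along the side is the increment of $\langle D,t\rangle\langle D,Jt\rangle$. At a corner $[\phi_1,\phi_2]$ of $R$, consider the sinusoid $y(\phi)=\langle D,t_\phi\rangle$. Stokes' formula becomes
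$$\int_R(|D|^2+2\omega^2)=\sum_{\text{corners}}\big[yy'\big]_{\phi_1}^{\phi_2}=\sum_{\text{corners}}\int_{\phi_1}^{\phi_2}(y'^2-y^2).$$

Sum over $R$ and group the corners by vertex. At the cone points $y=h_1-h_2$, so they contribute $-A(h_1-h_2)$. At a crossing $x$ of edges with directions $\alpha_1,\alpha_2$, the function $y$ is a sinusoid plus
$$\tfrac12W_1(x)\,|\sin(\phi-\alpha_1)|-\tfrac12W_2(x)\,|\sin(\phi-\alpha_2)|.$$
So $x$ contributes $-\int y\,(y''+y)=2W_1(x)W_2(x)\sin\angle_x$. Therefore
$$\int_X(|D|^2+2\omega^2)=2I-A(h_1-h_2).$$
By \eqref{e:lower} this forces $D=0$, and so $h_1=h_2$.

For $v$ in a compact subset of $E$, the functions $h$ are uniformly bounded and only finitely many triangulations occur. Being balanced is a closed condition for a fixed triangulation. So uniqueness implies continuity, and part (1) is proved.

\subsection{Simple curves suffice}
Let $v_0$ be as in Lemma \ref{l:v0}. The cone $E$ is open by \eqref{e:strain}. If $v\in E$, then $v-\varepsilon v_0\in E$ for small $\varepsilon>0$. This is a strip deformation, so it shortens no geodesic, and $v\in C$. The converse needs two lemmas.

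\begin{lemma}\label{l:long}
If $v\in C$, then $\dl_e(v)/\ell_e$ has a positive lower bound over all sufficiently long simple saddle connections $e$.
\end{lemma}

\begin{proof}
If $e$ is a loop, push it off the cone point on the side of the larger angle, and put $m=1$. Otherwise take the boundary of a neighborhood of $e$, and put $m=2$. The resulting simple curve $\gamma$ is represented by $m$ copies of $e$, with turning intervals of length at least $\min_p\theta_p/2$.

By Fact \ref{f:broken}, $\gamma$ is essential for long $e$, we have $\ell_\gamma=m\ell_e+O(1)$, and its geodesic is exponentially close to $e$ away from the ends. A long geodesic spends a fraction $O(\eta)$ of its time within distance $\eta$ of the cone points. Elsewhere the bounded tensor $\sigma$ of \eqref{e:strain} is uniformly continuous. Hence $\dl_\gamma(v)=m\,\dl_e(v)+o(\ell_e)$.
\end{proof}

\begin{lemma}\label{l:fill}
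Suppose that $v_h\in C$ and that $h$ vanishes identically on no $\Theta_p$. Then $h$ satisfies the hypotheses of Lemma \ref{l:uniform}. In particular $v_h\in E$.
\end{lemma}

\begin{proof}
The union $G$ of the edges of nonzero width meets every cone point. Suppose a component $\Omega$ of $X$ cut along $G$ is not a disk. Tighten, inside $\Omega$, a simple curve parallel to a boundary component. We get the geodesic of an essential curve $\gamma$. It does not cross $G$, and its turning intervals lie in corners of $\Omega$, where $h$ is a sinusoid. By (S2) and \eqref{e:sine}, $\dl_\gamma(v_h)=0$, a contradiction.

So $G$ cuts $S$ into disks, and any saddle connection $e$ not crossing $G$ is simple. Suppose $h(e^\pm)=0$. Then $e$ is taut, since otherwise (S1) would make $h$ vanish on some $\Theta_p$. But $\dl_e(v_h)=0$, which again contradicts $v_h\in C$.
\end{proof}

Let $v\in C\cap N$, or just $v\in C$ if $n=1$. Suppose $v\notin E$, and let $v_*$ be the first point outside $E$ on the segment from $v_0$ to $v$. Then $v_*\in C$, and $v_*$ is a limit of strip deformations $v_{h_j}$ carried by triangulations $T_j$. By \eqref{e:bound}, the $h_j$ are bounded, and so are the numbers $\dl_e(v_{h_j})$ for $e\in T_j$. Lemma \ref{l:long} for $v_*$, together with \eqref{e:strain}, then bounds the lengths of these edges. Passing to a subsequence, we obtain $v_*=v_h$ for some $h$.

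If $h$ vanished on $\Theta_p$, then \eqref{e:angle} would give $\dd\theta_p(v_*)\geq0$, and for $n=1$ we would have $v_*=0$. Both are excluded. So Lemma \ref{l:fill} gives $v_*\in E$, a contradiction. For $n=1$, the inclusion $E\subset N$ follows from part (1) and \eqref{e:angle}. This proves part (2).

\subsection{Angles less than $\pi$}
In this case the geodesic representative of a simple arc has no turning interval, as in Lemma \ref{l:taut}. So arc systems correspond bijectively to families of simple noncrossing saddle connections (see also \cite{TWZ}). On $\Theta_p$, the equation $h''+h=w$ has a unique solution. For a unit mass at $0$ it is
$$h(\phi)=\frac{\cos(\phi-\theta_p/2)}{2\sin(\theta_p/2)}>0\qquad(0\leq\phi\leq\theta_p).$$

Given a weighted arc system cutting $S$ into disks, put the weight of each arc at both its ends. This defines a positive balanced $h$. Lemma \ref{l:uniform} and \eqref{e:angle} give $v_h\in E\cap N$.

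Conversely, let $v\in C\cap N=E\cap N$ and let $h$ be its balanced support function. By \eqref{e:angle}, $h$ vanishes identically on no $\Theta_p$, so $h>0$. Hence $w(e^+)=w(e^-)$ for every edge. By Lemma \ref{l:fill}, the edges of nonzero width cut $S$ into disks. The map is thus bijective. It is linear on each cell, and its inverse is continuous by the proof of part (1). This completes the proof of Theorem \ref{t:strip}.

\section{Curves without a facet}\label{s:nofacet}

We return to arbitrary $X$ and show that (i) and (ii) are necessary in Theorem \ref{t:main}. Fix $v\in\overline C$ with $\dl_\gamma(v)=0$.

\subsection{Failure of (i)}
Here $\dl_\gamma=\sum m_i\,\dl_{e_i}$, with $m_i>0$ and at least two distinct saddle connections $e_i$. They are taut by Lemma \ref{l:taut}, so $\dl_{e_i}(v)\geq0$. Hence all $\dl_{e_i}(v)$ vanish. These forms are independent, because the $e_i$ belong to a triangulation of $\widehat X$. So $\gamma$ has no facet.

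\subsection{Failure of (ii)}
Assume (i), and let $\Sigma$ be a component violating (ii). It is compact, nonsingular and convex. It has one or two boundary components, each of length $\ell_\gamma$. By tautness, at most one corner has angle $<\pi$.

We shall find a simple closed geodesic $\alpha$ in the interior of $\Sigma$, independent of $v$, with $\dl_\alpha(v)=0$. We shall also see that $\ell_\alpha$ can be varied to first order while the boundary lengths of $\Sigma$ stay fixed. Regluing then shows that $\dl_\alpha$ does not vanish on $\ker\dl_\gamma$, so $\gamma$ has no facet.

\smallskip\noindent\emph{Case 1: no angle is less than $\pi$.} Then $\Sigma$ has geodesic boundary and positive genus. By \eqref{e:first}, the cocycle of $v$ fixes the lengths $L_i$ of the boundary geodesics to first order. Mirzakhani's identity \cite{M} states that
$$L_1=\sum_{\{\alpha,\beta\}}2\log\frac{e^{L_1/2}+e^{(\ell_\alpha+\ell_\beta)/2}}{e^{-L_1/2}+e^{(\ell_\alpha+\ell_\beta)/2}}+\sum_\alpha\left(L_1-\log\frac{\cosh\frac{L_2}2+\cosh\frac{L_1+\ell_\alpha}2}{\cosh\frac{L_2}2+\cosh\frac{L_1-\ell_\alpha}2}\right).$$
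The first sum is over pairs of interior simple geodesics bounding a pair of pants with the first boundary component. The second, present only when there are two boundary components, is over geodesics bounding a pair of pants with both.

Each term has strictly negative, exponentially decaying derivatives in the interior lengths. The number of simple geodesics grows polynomially and $|\dl_\alpha|=O(\ell_\alpha)$ locally uniformly, so we may differentiate term by term. All $\dl_\alpha(v)$ are nonnegative, hence all those that occur are zero. Any one of these $\ell_\alpha$ is a Fenchel--Nielsen coordinate, and can be varied as required.

\smallskip In the remaining cases $|\gamma|$ is a loop $e$, and $\Sigma$ has a corner of angle $\phi<\pi$. The surface $\Sigma$ is not a disk, by Gauss--Bonnet. It is not an annulus either, since the side with the corner would be longer than the geodesic side. Let $\alpha$ be the closed geodesic parallel to the side with the corner, and $r>0$ its distance to the corner. Then
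$$\cosh\tfrac{\ell_\alpha}2=\cosh\tfrac{\ell_e}2\,\sin\tfrac\phi2,\qquad\sinh\tfrac{\ell_e}2=\cosh r\,\sinh\tfrac{\ell_\alpha}2.$$
By the second formula, we can vary $\ell_\alpha$ and keep $\ell_e$ fixed by adjusting $r$. By the first, and since $\dl_\alpha(v)\geq0$, it remains to prove that $\dd\phi(v)\leq0$.

\smallskip\noindent\emph{Case 2: $\Sigma$ has one boundary component.} The angle on the other side of $e$ is at least $\pi$. So every simple diagonal of $\Sigma$ is taut, and is not shortened by $v$. Lemma \ref{l:angles}, applied in $\widehat X$, gives $\dd\phi(v)\leq0$.

\smallskip\noindent\emph{Case 3: $\Sigma$ has two boundary components.} Then $X$ is compact with one cone point, and the second corner has angle $\pi$. Theorem \ref{t:strip}(2) gives $v\in\overline E$. So for all corners $q,q'$ of $\widetilde\Sigma\subset\R^{2,1}$,
\begin{equation}\label{e:exp}
\langle\xi(q),q'\rangle+\langle q,\xi(q')\rangle\leq0.
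\end{equation}
Let $q$ be a corner of angle $\pi$, and let $b$ generate the stabilizer of its boundary line. Then $b^jq+b^{-j}q=2\cosh(j\ell_e)\,q$. Replace $\xi(q)$ by
$$\xi^*(q)=\lim_{j\to\infty}\frac{\xi(b^jq)+\xi(b^{-j}q)}{2\cosh(j\ell_e)}.$$
Killing fields are linear maps of $\R^{2,1}$, so this operation is equivariant and commutes with adding trivial deformations. The translation length of $b$ is stationary, so we may compute the limit assuming $u(b)=0$. It is then the component of $\xi(q)$ tangent to the boundary line.

The modified deformation therefore fixes the side lengths and the angle $\pi$, and has the same $\dd\phi$. It still satisfies \eqref{e:exp}, whose left side is bilinear in the pairs $(q,\xi(q))$ and $(q',\xi(q'))$. Lemma \ref{l:angles} gives $\dd\phi(v)\leq0$. This completes the proof of Theorem \ref{t:main}.

\section{Limiting case: the angle $\pi$}\label{s:pi}

We finish by proving Corollary \ref{c:pi}. Note that for a smooth geodesic, (i) holds and (ii) is the same as admissibility.

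\subsection{Angles at most $\pi$, and the torus}
Suppose all angles are at most $\pi$ and $\gamma$ is not smooth. By Lemma \ref{l:taut}, each cone point on $|\gamma|$ has angle $\pi$ and carries a single end. So $|\gamma|$ is one saddle connection between two distinct points of angle $\pi$, and $\gamma$ surrounds it. Thus (i) holds, and (ii) again amounts to admissibility.

On a torus with one cone point, complete any simple saddle connection $e$ to a triangulation. The two triangles have the same side lengths, so they are congruent. The angle on either side of $e$ is then the angle sum of a hyperbolic triangle, which is less than $\pi$. Hence no saddle connection is taut, and all essential curves are smooth.

\subsection{An angle larger than $\pi$}
Suppose that $\theta_p>\pi$ and that $S$ is neither a pair of pants nor a one-holed torus. We first find a curve that turns by more than $\pi$ at $p$.

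Let $\beta\in\Gamma$ be a loop around another puncture if $n\geq2$, and a nonseparating simple curve if $n=1$. Infinitely many distinct nonperipheral curves $\gamma_j$ bound a pair of pants with $p$ and $\beta$. Write $\gamma_j=a_j\beta$, where $a_j$ generates the stabilizer of a lift $p_j$ of $p$. Then
$$d(p_j,\beta p_j)=d(p_j,\gamma_jp_j)\geq\ell_{\gamma_j}\longrightarrow\infty.$$
The translation length of $\beta$ is fixed. So by Fact \ref{f:broken}, the angle at $p_j$ between $\beta^{-1}p_j$ and $\beta p_j$ tends to $0$. Now $\gamma_j^{-1}p_j=\beta^{-1}p_j$, and $a_j$ shifts directions at $p_j$ by $\pm\theta_p$. Hence the broken geodesic through the $\gamma_j$-orbit of $p_j$ turns by $\theta_p+o(1)$ at these points. Fix a large $j$ and put $\gamma=\gamma_j$. That broken geodesic is the axis $\Lambda$ of $\gamma$, and it turns by more than $\pi$ in each period.

A geodesic that follows $\Lambda$ closely enough near such a vertex must pass through it. Thus a geodesic staying at bounded distance from $\Lambda$ for long enough contains a full period of $\Lambda$. In particular, a translate $x\Lambda$ asymptotic to $\Lambda$ shares a ray with it. As $\Gamma$ acts freely on oriented saddle connections of $Y$, this forces $x\gamma x^{-1}=\gamma^{\pm1}$, and so $x\in\langle\gamma\rangle$.

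Choose an admissible curve $\delta$ that intersects $\gamma$ essentially: a nonseparating one in positive genus, and any one in genus zero. Its images $\delta_m$ under powers of the Dehn twist along $\gamma$ are distinct and admissible. They have the form
$$\delta_m=\gamma^{\pm m}x_1\cdots\gamma^{\pm m}x_k,$$
with fixed $x_i\notin\langle\gamma\rangle$. No $x_i\Lambda$ is asymptotic to $\Lambda$. So for large $m$ this word traces a uniform quasigeodesic, made of longer and longer segments of translates of $\Lambda$. By the previous paragraph, $|\gamma|\subset|\delta_m|$ for large $m$.

If such a $\delta_m$ satisfies (i), then $|\delta_m|=|\gamma|$ is a single saddle connection. Its neighborhood in $S$ is a pair of pants, which contains only three nontrivial classes of simple closed curves. So all but finitely many $\delta_m$ violate (i), and have no facet by Theorem \ref{t:main}. \qed

\begin{thebibliography}{99}
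\bibitem{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{CDG} V. Charette, T. Drumm, W. Goldman, \emph{Proper affine deformations of the one-holed torus}, Transform. Groups 21 (2016).
\bibitem{CDR} R. Connelly, E. Demaine, G. Rote, \emph{Straightening polygonal arcs and convexifying polygonal cycles}, Discrete Comput. Geom. 30 (2003).
\bibitem{DGK} J. Danciger, F. Gu\'eritaud, F. Kassel, \emph{Margulis spacetimes via the arc complex}, Invent. Math. 204 (2016); arXiv:1407.5422.
\bibitem{DP} E. Dryden, H. Parlier, \emph{Collars and partitions of hyperbolic cone-surfaces}, arXiv:math/0405129.
\bibitem{FI} F. Fillastre, I. Izmestiev, \emph{A remark on spaces of flat metrics with cone singularities of constant sign curvatures}, arXiv:1702.02114.
\bibitem{GLM} W. Goldman, F. Labourie, G. Margulis, \emph{Proper affine actions and geodesic flows of hyperbolic surfaces}, Ann. of Math. 170 (2009).
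\bibitem{G1} F. Gu\'eritaud, \emph{Lengthening deformations of singular hyperbolic tori}, arXiv:1506.05654.
\bibitem{G2} F. Gu\'eritaud, \emph{Strip maps of small surfaces are convex}, arXiv:1506.08000.
\bibitem{GP} F. Gu\'eritaud, P. Panda, \emph{Polyhedral realisations of finite arc complexes using strip deformations}, arXiv:2505.01285.
\bibitem{M} M. Mirzakhani, \emph{Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. 167 (2007).
\bibitem{NP} M. N\"a\"at\"anen, R. Penner, \emph{The convex hull construction for compact surfaces and the Dirichlet polygon}, Bull. London Math. Soc. 23 (1991).
\bibitem{Pan} H. Pan, \emph{On finite marked length spectral rigidity of hyperbolic cone surfaces and the Thurston metric}, arXiv:1703.01779.
\bibitem{Panda} P. Panda, \emph{Parametrisation of decorated Margulis spacetimes using strip deformations}, arXiv:2306.09985.
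\bibitem{RSS} G. Rote, F. Santos, I. Streinu, \emph{Expansive motions and the polytope of pointed pseudo-triangulations}, in Discrete and Computational Geometry: The Goodman--Pollack Festschrift, Springer, 2003.
\bibitem{Sch} J.-M. Schlenker, \emph{Small deformations of polygons}, arXiv:math/0410058.
\bibitem{TWZ} S. P. Tan, Y. L. Wong, Y. Zhang, \emph{Generalizations of McShane's identity to hyperbolic cone-surfaces}, arXiv:math/0404226.
\bibitem{Th} W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.
\end{thebibliography}

\end{document}
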